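# Exceptional Times of the Aldous Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the branch points that the Aldous diffusion can have. Almost surely, at every time the tree has at most one ternary branch point and no branch point of higher degree. The times with a ternary branch point have Hausdorff dimension $1/2$ in every interval, and the strong Markov property holds outside them. The process is the image of a Feller diffusion whose only extra information is one of the three ways of resolving the ternary point. We also show that the tree has dimension $2$ at all times. We recover lengths from masses through the speed measure of a single block. We combine this with a criterion for the absence of exceptional times that includes the critical case.

***Keywords:*** Aldous diffusion; continuum random tree; exceptional times; diversity; speed measure; strong Markov property

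***MSC2020 subject classification:*** Primary 60J25; 60J60; 60J80, Secondary 60G17; 60J45

## 1 Introduction

The Aldous chain [2] moves on binary trees with $n$ leaves by removing a leaf and reattaching it to a random edge. Aldous conjectured in 1999 that it has a continuum limit. Forman, Pal, Rizzolo and Winkel [12] constructed this limit, the Aldous diffusion, as a continuous stationary evolution of the Brownian continuum random tree (CRT) of [1]. At a fixed time the tree is binary. We measure departures from this as follows.

**Definition 1.1 (Weighted trees and their defect).** A *weighted tree* is a compact $\mathbb R$-tree $(T,d)$ with a root $\rho$ and a Borel probability measure $\mu$. We write $\mathbb M$ for the Polish space of their isometry classes under the rooted Gromov–Hausdorff–Prokhorov metric. For $v\in T$, let $c(v)$ be the number of components of $T\setminus\{v\}$ that do not contain $\rho$. We call $v$ a *leaf* if $c(v)=0$, and a *ternary branch point* if $v\ne\rho$ and $c(v)=3$. The *defect* of $T$ is
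$$\Delta(T):=(c(\rho)-1)^++\sum_{v\ne\rho}(c(v)-2)^+ .$$

It is shown in [12] that the Aldous diffusion has a ternary branch point on a dense null set of times, and that the strong Markov property fails at certain stopping times in this set. This raises three questions which, as far as we know, have remained open. Can higher degrees, or two ternary points, occur? How large is the exceptional set? Are ternary points the only obstruction to the strong Markov property? We answer all three.

The first question is a critical one. Heuristically, the mass between two branch points behaves like the square of a Brownian motion, so two such masses vanish together when a planar Brownian motion hits the origin. This is not a proof. Branch points are created and destroyed continually, and at an exceptional time a segment might have length zero while still carrying mass.

Our recovery of lengths from masses resembles the mechanism that Buckland [4] isolates for general branching interval partition diffusions, extending the self-similar theory of [11]. The Markovian state consists of the ordered masses alone. The masses seen at a given time are distributed according to the speed measure of a single block. Length, which there is a local time, can therefore be recovered by counting blocks, as a *diversity*. In [4, Sections 3.2 and 3.4] this is done at a fixed time. We count the subtrees along every ancestral line, and we make the recovery hold at all times simultaneously.

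### 1.1 Construction of the "shape process"

Let $\mathbb T_n$ be the set of trees with a root of degree one labelled $0$, with $n$ leaves labelled $1,\dots,n$, and with all other vertices of degree three. Such a tree has $2n-1$ edges. An edge between two branch points is called *inner*. For $k\le n$, the restriction $\mathbf t|_k\in\mathbb T_k$ is the subtree spanned by $0,\dots,k$ with vertices of degree two suppressed. We regard its vertices as vertices of $\mathbf t$.

Let $\mathbb T_\infty$ be the compact space of sequences $\mathbf s=(\mathbf s_k)_{k\ge1}$ with $\mathbf s_k\in\mathbb T_k$ and $\mathbf s_{k+1}|_k=\mathbf s_k$. For a probability measure $x$ on $\mathbb T_\infty$, a set $S\subseteq\mathbb T_k$ and a function $f$ on $\mathbb T_k$, we write $x(S):=x(\mathbf s_k\in S)$ and $x(f):=\int f(\mathbf s_k)\,dx$. Let $\pi$ be the law of Rémy's algorithm, in which leaf $k+1$ is attached to a uniform edge of $\mathbf s_k$. Under $\pi$, the tree $\mathbf s_k$ has the uniform law $\pi_k$.

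In the Aldous chain $X^n$ on $\mathbb T_n$, each leaf $i$ is moved at rate one to each of the $2n-3$ edges that remain when $i$ is removed. We start it from $\pi_n$. For $\mathbf t\in\mathbb T_n$, let $[\mathbf t]\in\mathbb M$ have edge lengths $n^{-1/2}$ and the uniform measure on the $n$ leaves. The following is all that we use about the Aldous diffusion.

**Theorem 1.2 (Forman, Pal, Rizzolo and Winkel [12]).** *The Aldous diffusion $(\mathcal T_t,t\ge0)$ is a stationary process with continuous paths in $\mathbb M$, each $\mathcal T_t$ is a Brownian CRT, and $([X^n_t],t\ge0)$ converges to $(\mathcal T_t,t\ge0)$ in finite-dimensional distributions.*

We have chosen convenient units of time and length, on which our results do not depend. Multiplying the rates of $X^n$ by factors tending to $1$ would not affect the proofs either. We write $\mu_t$ for the measure of $\mathcal T_t$, and $(\mathcal F_t)$ for the usual augmentation of the natural filtration. Recall from [1] that the Brownian CRT a.s. has defect $0$, and that its measure is diffuse, has full support and is carried by the leaves.

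**Definition 1.3 (Shape law).** Let $T\in\mathbb M$, let $V_0=\rho$, and let $V_1,V_2,\dots$ be independent with law $\mu$. The *shape* of $V_1,\dots,V_k$ is the combinatorial tree obtained from the subtree spanned by $V_0,\dots,V_k$ by attaching a pendant edge labelled $i$ at each $V_i$. For $\mathbf t\in\mathbb T_k$, let $\Sigma_k(T)(\mathbf t)$ be the probability that the shape is $\mathbf t$. We call $T$ *resolved* if the shape is a.s. binary for every $k$. In that case the sequence of shapes has a law $\Sigma(T)$ on $\mathbb T_\infty$.

The Brownian CRT is a.s. resolved. Let $\Pi$ be the law of $\Sigma(\mathcal T_0)$, and let $\mathbb S$ be its support, a compact set of probability measures on $\mathbb T_\infty$. Proposition 2.3 shows that $(\Sigma(\mathcal T_t))$ has a continuous modification $(\xi_t)$, which is a Feller process on $\mathbb S$. We call it the *shape process*.

### 1.2 Main results

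Let $Z$ be the set of times $t$ at which $\mathcal T_t$ has a ternary branch point.

**Theorem 1.4 (Branch points).** *Almost surely, $\Delta(\mathcal T_t)\le1$ for all $t\ge0$. In particular, there is never a point of degree five or more, and there are never two ternary branch points at once.*

**Theorem 1.5 (Dimension of the exceptional times).** *Almost surely, $Z\cap I$ has Hausdorff dimension $1/2$ for every non-empty open interval $I\subseteq(0,\infty)$.*

The next result says that the other basic features of the Brownian CRT have no exceptional times. We write $B(v,r)$ for a closed ball.

**Theorem 1.6 (Volume growth).** *Almost surely, for all $\gamma,\theta>0$ there is $r_0>0$ such that*
$$r^{2+\gamma}\le\mu_t(B(v,r))\le r^{2-\gamma}\qquad\text{for all }t\le\theta,\ v\in\mathcal T_t,\ 0<r\le r_0 .$$
*Hence at all times $\mathcal T_t$ has Hausdorff dimension $2$, and $\mu_t$ is diffuse, has full support and is carried by the leaves.*

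A ternary branch point can be pulled apart in three ways into two binary branch points joined by a massless segment. We call the resulting trees its *resolutions*.

**Theorem 1.7 (Strong Markov property).**

1. *There is a Borel map $\Psi:\mathbb S\to\mathbb M$ such that, almost surely, $\mathcal T_t=\Psi(\xi_t)$ for all $t\ge0$.*
2. *Almost surely, $\xi_t=\Sigma(\mathcal T_t)$ for all $t\notin Z$, and for all $t\in Z$ the measure $\xi_t$ is the shape law of one of the three resolutions of $\mathcal T_t$.*
3. *There is a kernel $(Q_T,T\in\mathbb M)$ such that, for every finite stopping time $\tau$, the conditional law of $(\mathcal T_{\tau+t},t\ge0)$ given $\mathcal F_\tau$ is $Q_{\mathcal T_\tau}$ a.s. on $\{\tau\notin Z\}$.*

All four theorems rest on the following criterion, which turns estimates for a single uniform tree into statements about all times. Let $\mathbb D:=\{2,4,8,\dots\}$.

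**Theorem 1.8 (Sampling criterion).** *Let $S_k\subseteq\mathbb T_k$ for $k\in\mathbb D$.*

1. *For $\theta>0$ we have $\mathbb E\sup_{t\le\theta}\xi_t(S_k)^2\le37(1+\theta k)\,\pi_k(S_k)$.*
2. *If $\pi_k(S_k)=O(k^{-\beta})$ for some $\beta>1$, then $\sum_{k\in\mathbb D}\sup_{t\le1}\xi_t(S_k)<\infty$ a.s.*
3. *If $\pi_k(S_k)=O(1/k)$, then almost surely $\liminf_{k\in\mathbb D}\xi_t(S_k)=0$ for all $t\le1$.*

### 1.3 Examples

We give two families of events to which the criterion will be applied.

**Example 1.9 (Frozen edges).** Call an edge of $\mathbf s_l$ *frozen* if it is an edge of $\mathbf s_k$ for all $k\ge l$. Fix $l\ge2$. Under $\pi$, a given edge of $\mathbf s_l$ is still an edge of $\mathbf s_k$ with probability
$$\prod_{m=l}^{k-1}\Big(1-\frac1{2m-1}\Big)=O(k^{-1/2}).$$
For two given edges the probability is
$$\prod_{m=l}^{k-1}\Big(1-\frac2{2m-1}\Big)=\frac{2l-3}{2k-3}.$$
Two frozen edges therefore fall exactly under part 3 of Theorem 1.8.

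**Example 1.10 (Short paths).** Fix a path of eight edges in $\mathbf s_l$, and let $N_k$ be its number of edges in $\mathbf s_k$. Under $\pi$, this number increases by one with probability $N_k/(2k-1)$ and otherwise stays the same. The function $g(N):=\prod_{i=1}^7(N-i)^{-1}$ satisfies $g(N+1)=(1-7/N)g(N)$, so
$$\mathbb E\big(g(N_{k+1})\mid\mathbf s_k\big)=\Big(1-\frac7{2k-1}\Big)g(N_k).$$
Thus $\mathbb E g(N_k)=O(k^{-7/2})$. Since $g(N)\ge N^{-7}$, we obtain $\pi(N_k\le k^{1/4})=O(k^{-7/4})$, which falls under part 2.

### 1.4 Related work

The closest work is [12], where distances are built from the diversities of evolving interval partitions. For interval partition evolutions with stable scaffolding, diversity was identified with local time at all levels simultaneously in [10]. Proposition 4.4 is a counterpart for the whole tree, with a different proof. The Wright–Fisher limit for the masses around branch points, which we use in Section 5.2, was observed by Aldous and studied by Pal [20]; see [12, Section 1.1].

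Löhr, Mytnik and Winter [16] obtained a Feller limit of the unrooted chain on algebraic measure trees, which carry no metric. The shape process is the rooted analogue of theirs, and we claim no novelty for its construction. The commutation method that we use for it is due to Fulman [13] and to Borodin and Olshanski [3]; see also Petrov [21] and Féray and Rivera-Lopez [8]. Limits of sampled shapes are studied in [7]. Theorem 1.7 describes exactly how the metric and the metric-free processes determine one another.

Boundary hitting for diffusions of ranked masses was studied by Schmuland [23] and Ethier [6]. The averaging over scales in Section 3 is modelled on the classical proof that points in the plane have zero capacity, and the maximal inequality comes from the decomposition of Lyons and Zheng [17]. At a fixed time, Croydon [5] has much finer volume estimates than Theorem 1.6. Féray and Teyssier [9] recently proved that the discrete chain mixes in order $n^2$ steps.

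### 1.5 Structure of this paper

Section 2 constructs the shape process, and Section 3 proves Theorem 1.8. In Section 4 we use the speed measure to recover distances at all times, and we prove Theorem 1.6. Section 5 proves Theorems 1.4, 1.5 and 1.7. The Appendix contains the maximal inequality. By stationarity, statements about all times only need to be proved for $t\in[0,1]$. The constants $C,c>0$ may change from line to line.

## 2 Preliminaries

### 2.1 Distance arrays and shapes

The *distance array* of $T\in\mathbb M$ is $(d(V_i,V_j))_{i,j\ge0}$. Its law depends continuously on $T$, and it determines $T$ when $\mu$ has full support; see [18, Section 6], [14] and Gromov's reconstruction theorem [15, Section $3\frac12$]. The entries with $i,j\le k$ determine the subtree spanned by $V_0,\dots,V_k$.

**Lemma 2.1.** *For $\mathbf t\in\mathbb T_k$, the map $T\mapsto\Sigma_k(T)(\mathbf t)$ is Borel, and it is continuous at every resolved tree.*

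*Proof.* The most recent common ancestor of $V_i$ and $V_j$ has height
$$h_{ij}=\tfrac12\big(d(V_0,V_i)+d(V_0,V_j)-d(V_i,V_j)\big).$$
The shape is binary exactly when, for all distinct $i,j,l\ge1$, one of $h_{ij},h_{il},h_{jl}$ strictly exceeds the other two. These comparisons then determine the shape. Having shape $\mathbf t$ is therefore an open condition on the distance matrices of trees, and the map is lower semicontinuous. The sum of these maps over $\mathbf t$ is at most $1$, with equality at resolved trees. Continuity at such trees follows. ∎

### 2.2 Deletion and insertion operators

Let $H_n\subseteq L^2(\pi_n)$ consist of the functions that are invariant under relabelling the leaves. Define $D_n:H_{n-1}\to H_n$ by averaging over the deletion of a leaf, and $U_n:H_n\to H_{n-1}$ by averaging over the insertion of a leaf. Both $\langle D_nf,g\rangle$ and $\langle f,U_ng\rangle$ equal $\int f(\mathbf s_{n-1})g(\mathbf s_n)\,d\pi$, so $U_n=D_n^*$. For $n\ge2$, the generator of $X^n$ acts on $H_n$ as
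$$G_n=\lambda_n(D_nU_n-I),\qquad\lambda_n:=n(2n-3).$$
In particular, $-G_n$ is self-adjoint with spectrum in $[0,\lambda_n]$.

The operator $D_{n,k}:=D_n\cdots D_{k+1}$ averages over samples of $k$ distinct leaves. Comparing sampling with and without replacement gives
$$|\Sigma_k([\mathbf t])(f)-D_{n,k}f(\mathbf t)|\le k^2\|f\|_\infty/n\qquad(f\in H_k,\ \mathbf t\in\mathbb T_n).\tag{2.1}$$

**Lemma 2.2.** *For $2\le k<n$ we have*
$$G_nD_{n,k}=D_{n,k}G_k,\qquad D_{n,k}^*D_{n,k}=\prod_{m=k+1}^n(I+G_k/\lambda_m).$$

*Proof.* The operator $\lambda_{n+1}U_{n+1}D_{n+1}$ sums over the $(2n-1)(n+1)$ ways of inserting a leaf into $\mathbf t\in\mathbb T_n$ and then deleting a leaf. In $2n-1$ of them the new leaf is deleted, which returns $\mathbf t$.

Suppose instead that an old leaf $i$ is deleted. Insertion on any of the three edges at the parent of $i$ returns $\mathbf t$ up to labels, as does deleting $i$ first and inserting on the merged edge. On every other edge, insertion and deletion commute. Therefore
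$$\lambda_{n+1}U_{n+1}D_{n+1}=\lambda_nD_nU_n+(4n-1)I.$$
Since $\lambda_{n+1}-\lambda_n=4n-1$, this says that $U_{n+1}D_{n+1}=I+G_n/\lambda_{n+1}$. Hence
$$G_{n+1}D_{n+1}=\lambda_{n+1}D_{n+1}(U_{n+1}D_{n+1}-I)=D_{n+1}G_n .$$
Both claims follow by induction. ∎

### 2.3 The shape process as a Feller diffusion

For $f\in H_k$ and $x\in\mathbb S$, put $\Phi_f(x):=x(f)$, and let $\mathcal A$ be the set of these functions as $k\ge2$ varies. Every $x\in\mathbb S$ is exchangeable, and under $x$ the restrictions to disjoint finite sets of leaves are independent. Indeed, these are closed conditions that every shape law satisfies. It follows that $\mathcal A$ is an algebra that contains the constants and separates points, so it is dense in $C(\mathbb S)$.

**Proposition 2.3.** *The process $(\Sigma(\mathcal T_t))$ has a continuous modification $(\xi_t)$ in $\mathbb S$. It is strong Markov for $(\mathcal F_t)$, with a Feller semigroup given on $\mathcal A$ by $P_t\Phi_f=\Phi_{e^{tG_k}f}$. It is reversible, and for $f,g\in H_k$,*
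$$\langle\Phi_f,\Phi_g\rangle_{L^2(\Pi)}=\langle f,\varphi_k(-G_k)g\rangle_{L^2(\pi_k)},\qquad\varphi_k(\lambda):=\prod_{m>k}(1-\lambda/\lambda_m).\tag{2.2}$$

*Proof.* By Theorem 1.2, Lemma 2.1 and (2.1), the variables $D_{n,k}f(X^n_t)$ converge in law to $\Phi_f(\Sigma(\mathcal T_t))$. The convergence is joint over finitely many $f$ and $t$, and joint with that of the trees.

By Lemma 2.2, the process $D_{n,k}f(X^n_t)$ has drift bounded by $\|G_kf\|_\infty$. It jumps at rate at most $2n^2$. Its jumps have size at most $2k\|f\|_\infty/n$, because a move only affects samples that contain the moved leaf. By the Burkholder–Davis–Gundy inequality, an increment over a time $t\le1$ has fourth moment at most $C_f(t^2+t/n^2)$. We let $n\to\infty$ and apply Kolmogorov's criterion to countably many $f$ to obtain $(\xi_t)$.

Lemma 2.2 also gives $e^{tG_n}D_{n,k}=D_{n,k}e^{tG_k}$. Testing against bounded continuous functions of finitely many earlier trees and passing to the limit yields
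$$\mathbb E\big(\Phi_f(\xi_{s+t})\mid\mathcal T_u,u\le s\big)=\Phi_{e^{tG_k}f}(\xi_s).$$
As $\Pi$ has full support in $\mathbb S$, this shows that $P_t$ is well defined and positive on $\mathcal A$, with $P_t1=1$. It extends to a strongly continuous Markov semigroup on $C(\mathbb S)$. The strong Markov property follows from the Feller property and path continuity [22, Chapter III].

Letting $n\to\infty$ in the second identity of Lemma 2.2 gives (2.2). This formula shows that $P_t$ is symmetric in $L^2(\Pi)$, so the stationary process $(\xi_t)$ is reversible. ∎

We write $G\Phi_f=\Phi_{G_kf}$ for the generator, $\|\cdot\|$ for the $L^2$ norms, and $\mathcal E(\Phi):=-\langle\Phi,G\Phi\rangle$.

## 3 Proof of Theorem 1.8

The norm of $G_k$ can be of order $k^2$. The next lemma shows that passing from $f$ to $\Phi_f$ reduces this to order $k$. This gain is what lets us reach the critical case.

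**Lemma 3.1 (Sampling is smoothing).** *Let $S\subseteq\mathbb T_k$ and $\Phi(x):=x(S)$. Then $\Phi\in\mathcal A$ and*
$$\|\Phi\|\le\pi_k(S)^{1/2},\qquad\|G\Phi\|\le2k\,\pi_k(S)^{1/2}.$$

*Proof.* We have $\Phi=\Phi_f$, where $f$ is the average of $\mathbf 1_S$ over relabellings, and $\|f\|^2\le\pi_k(S)$. Since $\lambda_m\le2m(m-1)$, we have $\sum_{m>k}1/\lambda_m\ge1/(2k)$. Hence $0\le\varphi_k(\lambda)\le e^{-\lambda/(2k)}$ on $[0,\lambda_k]$. By (2.2) and the spectral theorem, $\|\Phi\|\le\|f\|$ and
$$\|G\Phi\|\le\sup_{\lambda\ge0}\lambda e^{-\lambda/(4k)}\|f\|=\frac{4k}e\|f\|\le 2k\|f\|.\qquad∎$$

*Proof of Theorem 1.8.* Lemma 6.1 in the Appendix states that, for $\Phi\in\mathcal A$,
$$\Big(\mathbb E\sup_{t\le\theta}\Phi(\xi_t)^2\Big)^{1/2}\le\|\Phi\|+4\sqrt{\theta\,\mathcal E(\Phi)}.\tag{3.1}$$
For $\Phi(x)=x(S_k)$, Lemma 3.1 gives $\mathcal E(\Phi)\le2k\,\pi_k(S_k)$. Part 1 follows because $(1+6\sqrt{\theta k})^2\le37(1+\theta k)$. Under the hypothesis of part 2, part 1 shows that the sum there has finite expectation.

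For part 3, let $\Phi_j(x):=x(S_{2^j})$. For $i\le j$, Lemma 3.1 gives
$$\|\Phi_j\|\le C2^{-j/2},\qquad|\langle G\Phi_i,\Phi_j\rangle|\le\|G\Phi_i\|\,\|\Phi_j\|\le C2^{-(j-i)/2}.$$
As $G$ is symmetric, the average $\overline\Phi_m:=m^{-1}\sum_{j=1}^m\Phi_j$ satisfies $\|\overline\Phi_m\|\le C/m$ and $\mathcal E(\overline\Phi_m)\le C/m$. By (3.1),
$$\mathbb E\sup_{t\le1}\overline\Phi_m(\xi_t)^2\le C/m.$$
The supremum therefore tends to zero a.s. along the squares $m=1,4,9,\dots$. On this event no $t\le1$ can have $\liminf_j\Phi_j(\xi_t)>0$. ∎

## 4 Diversity and volume at all times

### 4.1 The speed measure and the blocks along a spine

The *spine* of a leaf is its path to the root. The *blocks* of the spine are the subtrees hanging from it, listed starting at the leaf, and the size of a block is its number of leaves.

In the Aldous chain, a subtree of size $m\ge2$ gains a leaf at rate $2(n-m)(m-\frac12)$ and loses one at rate $2(n-m)m$. Up to a time change, its size is thus a birth-and-death chain with rates $m-\frac12$ and $m$. We normalise the speed measure $w$ of this chain by
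$$w(1)=\tfrac12,\qquad(m+1)\,w(m+1)=(m-\tfrac12)\,w(m).$$
Solving the recursion, and using $|\mathbb T_m|=(2m-3)!!$, we find
$$\sum_{m\ge1}w(m)z^m=1-\sqrt{1-z},\qquad|\mathbb T_m|=m!\,2^mw(m),\qquad2m\,w(m)=\prod_{j=1}^{m-1}\Big(1-\frac1{2j}\Big)\ge\frac1m.\tag{4.1}$$
In particular, $w$ is a probability measure. The following classical count plays the role that the law of the crossing widths plays in [4, Section 3.2].

**Lemma 4.1 (Block sizes).** *Under $\pi_n$, the block sizes along the spine of a given leaf have the law of an i.i.d. sequence from $w$, conditioned to have a partial sum equal to $n-1$ and stopped there. The conditioning event has probability at least $1/n$.*

*Proof.* If $m_1+\dots+m_b=n-1$, the number of trees with these block sizes is $(n-1)!\prod_j(|\mathbb T_{m_j}|/m_j!)$. Dividing by $|\mathbb T_n|$ gives $\prod_jw(m_j)/(2n\,w(n))$. Summing over all such sequences shows that the conditioning event has probability $2n\,w(n)$. ∎

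Fix $\varepsilon\in(0,1/8)$. Constants in this section may depend on $\varepsilon$.

**Definition 4.2 (Good trees).** Let $k\in\mathbb D$ and $R:=\lceil k^{3\varepsilon}\rceil$. A tree $\mathbf t\in\mathbb T_{2k}$ is *good* if the following hold.

- **(G1)** Let $u$ be a strict ancestor of $v$ in $\mathbf t|_k$. If their graph distance is $a$ in $\mathbf t|_k$ and $a'$ in $\mathbf t$, then $|a-a'/\sqrt2|\le2k^\varepsilon\sqrt{a'}$.
- **(G2)** In $\mathbf t$, every leaf is within graph distance $k^\varepsilon+2$ of $\{0,\dots,k\}$.
- **(G3)** In $\mathbf t|_k$, every leaf has at most $2R^4$ leaves within graph distance $R$.

**Lemma 4.3.** *The $\pi_{2k}$-probability that a tree is not good is at most $Ck^Ce^{-ck^\varepsilon}$.*

*Proof.* Fix a leaf $i$, and mark the leaves in $\{1,\dots,k\}\setminus\{i\}$. Given the block sizes along the spine of $i$, the marks form a uniform subset of size $k-1$ or $k$ of the other $2k-1$ leaves. Equivalently, we mark these leaves independently with probability $1/2$ and condition on the total. Both $k-1$ and $k$ are modes of the total, so this conditioning has probability at least $1/(2k)$.

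By Lemma 4.1, we may therefore bound probabilities, at the cost of a factor $4k^2$, in the model with an infinite i.i.d. sequence of blocks and independent marks. In this model, by (4.1), the blocks independently contain a mark with probability
$$1-\sum_mw(m)2^{-m}=1/\sqrt2 .$$

By Hoeffding's inequality, the number of blocks containing a mark in a given run of $j$ blocks differs from $j/\sqrt2$ by more than $k^\varepsilon\sqrt j$ with probability at most $2e^{-2k^{2\varepsilon}}$. There are at most $4k^2$ runs among the first $2k$ blocks. In (G1), choose a leaf $i\le k$ whose spine contains $v$. The vertices strictly between $u$ and $v$ carry a run of $a'-1$ blocks, of which exactly $a-1$ contain a mark. A union bound over $i$ and over runs gives the estimate for (G1).

A block consists of a single marked leaf with probability $1/4$. Except with probability at most $(3/4)^{k^\varepsilon}$, there is such a block among the first $\lceil k^\varepsilon\rceil$. Either it belongs to the spine, or the spine reaches the root earlier. A union bound over $i$ gives the estimate for (G2).

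For (G3), remove the root and the labels from $\mathbf t|_k$. The result is a Galton–Watson tree with $0$ or $2$ children equally likely, conditioned to have $k$ leaves. The generating function of the number of leaves solves $W=(z+W^2)/2$, so the conditioning has probability $w(k)\ge1/(2k^2)$.

Let $\zeta_j$ be the generation sizes of the unconditioned tree, and write $\mathbb E(1+1/R)^{\zeta_j}=1+u_j$. Then $u_0=1/R$ and $u_{j+1}=u_j+u_j^2/2$. Hence $1/u_{j+1}\ge1/u_j-1/2$, and $u_j\le2/R$ for $j\le R$. Markov's inequality gives $\mathbb P(\zeta_j>R^2)\le3\cdot2^{-R}$ for these $j$.

The descendants of the $m$th vertex in depth-first order, when it exists, form a copy of the unconditioned tree. So, except with conditional probability $Ck^C2^{-R}$, no vertex has more than $R^2$ descendants in any of the next $R$ generations. Counting through the $R$ nearest ancestors of a leaf then gives at most $1+R^4$ leaves within distance $R$. ∎

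### 4.2 Distances as diversities

For $\mathbf s\in\mathbb T_\infty$, let $d_k$ be the graph distance of $\mathbf s_k$ divided by $\sqrt k$. Let $A_k\subseteq\mathbb T_\infty$ be the event that $\mathbf s_{2j}$ is good for all $j\in\mathbb D$ with $j\ge k$. These events increase with $k$. By Lemma 4.3 and part 2 of Theorem 1.8, we have $\pi(A_k)\to1$ and
$$\inf_{t\le1}\xi_t(A_k)\to1\quad\text{a.s.}\tag{4.2}$$

Suppose that $A_k$ holds and that $u$ is an ancestor of $v$ in $\mathbf s_k$. By (G1),
$$\big|\sqrt{d_j(u,v)}-\sqrt{d_{2j}(u,v)}\big|\le3j^{\varepsilon-1/4}\qquad(j\in\mathbb D,\ j\ge k).$$
Every path consists of at most two ancestral segments, and
$$|\sqrt{a+b}-\sqrt{a'+b'}|\le|\sqrt a-\sqrt{a'}|+|\sqrt b-\sqrt{b'}|.$$
Summing over $j$, we see that $d_\infty:=\lim_{j\in\mathbb D}d_j$ exists on $\bigcup_kA_k$, and that on $A_k$
$$\big|\sqrt{d_k(u,v)}-\sqrt{d_\infty(u,v)}\big|\le Ck^{\varepsilon-1/4}\qquad\text{for all vertices }u,v\text{ of }\mathbf s_k.\tag{4.3}$$
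The limit $d_\infty$ is a diversity: it counts the blocks along a path that a large sample detects. It is additive along paths, and we call it *length*.

**Proposition 4.4 (Diversity is distance at all times).** *Almost surely, for every $t\le1$, the law of $(d_\infty(i,j))_{i,j\ge0}$ under $\xi_t$ is the law of the distance array of $\mathcal T_t$.*

*Proof.* First fix $t$ and $k$. Consider $(\mathbf s_k,(d_n(i,j))_{i,j\le k})$ under $\pi$. By Theorem 1.2, exchangeability and the proof of Lemma 2.1, this pair converges in law to the shape and the distance matrix of $k$ points sampled from the Brownian CRT. Along $\mathbb D$ it also converges a.s. to $(\mathbf s_k,(d_\infty(i,j))_{i,j\le k})$.

As $k$ is arbitrary, the distance array of a sample from the CRT a.s. equals the function $d_\infty$ of its sequence of shapes. This proves the claim for a fixed $t$, and hence for all rational $t$.

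Now let $J$ be a bounded Lipschitz function of the square roots of finitely many entries of an array. The function $t\mapsto\int J(d_k)\,d\xi_t$ is continuous. By (4.2) and (4.3), it converges uniformly on $[0,1]$ to $\int J(d_\infty)\,d\xi_t$. Both laws in the proposition are therefore continuous in $t$, and they agree on a dense set. ∎

### 4.3 Proof of Theorem 1.6

We work on the event where (4.2) and Proposition 4.4 hold. Take $k\in\mathbb D$ so large that $\xi_t(A_k)\ge1/2$ for all $t\le1$.

*Upper bound.* On $A_k$, (4.3) shows that two leaves of $\mathbf s_k$ at length at most $2k^{-1/2}$ have graph distance at most $Ck^{2\varepsilon}$. This is at most $R$ for large $k$. Let $B$ be any ball of radius $k^{-1/2}$ in $\mathcal T_t$. By (G3) and Proposition 4.4, with probability at least $1/2$ it contains at most $2R^4$ of the points $V_1,\dots,V_k$. Their number is binomial with mean $k\mu_t(B)$, so Chebyshev's inequality gives
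$$\mu_t(B)\le4R^4/k\le Ck^{12\varepsilon-1}.\tag{4.4}$$
In particular, $\mathcal T_t$ is never a single point. By continuity, its height is bounded away from zero on $[0,1]$.

*Lower bound.* On $A_k$, for $j\in\mathbb D$ with $j\ge k$, (G2) and (4.3) show that every leaf of $\mathbf s_{2j}$ is within length $Cj^{2\varepsilon-1/2}$ of $\{0,\dots,j\}$. Summing over $j$, every leaf is within length $r_k:=Ck^{2\varepsilon-1/2}$ of $\{0,\dots,k\}$.

The sequence $(V_i)$ is a.s. dense in the support of $\mu_t$. So, with probability at least $1/2$, every point of the support is within $r_k$ of $\{V_0,\dots,V_k\}$. For $v$ in the support, a union bound now gives
$$\mu_t(B(v,r_k))\ge1/(2k)\qquad\text{if }d(\rho,v)>r_k.\tag{4.5}$$

At rational times the support is the whole tree, so (4.5) holds for all $v$. This property passes to Gromov–Hausdorff–Prokhorov limits: embed the trees in a common space, approximate $v$, and apply the portmanteau theorem to slightly larger closed balls. Hence (4.5) holds for all $t\le1$ and $v\in\mathcal T_t$.

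If $d(\rho,v)\le r_k$ and $k$ is large, then $B(v,4r_k)$ contains a ball of radius $r_k$ centred at height $2r_k$. Thus $\mu_t(B(v,4r_k))\ge1/(2k)$ for every $v$.

Interpolating between consecutive $k\in\mathbb D$, we obtain
$$c\,r^{2/(1-4\varepsilon)}\le\mu_t(B(v,r))\le Cr^{2-24\varepsilon}$$
for all small $r$, uniformly in $t\le1$ and $v$. Letting $\varepsilon\downarrow0$ along a sequence proves the stated bounds.

The bounds give full support, and they give dimension $2$ by the mass distribution principle and a covering argument. The upper bound shows that every segment has measure zero. The points that are not leaves lie on countably many segments, so $\mu_t$ is diffuse and carried by the leaves. ∎

## 5 Branch points and Markov property

### 5.1 Proof of Theorem 1.4

The following lemma rules out segments that have length zero but still carry mass.

**Lemma 5.1 (Edges of length zero).** *Almost surely, for every $t\le1$, the following holds $\xi_t$-a.s. For every $l$, the tree $\mathbf s_l$ has at most one edge of length zero, and an edge has length zero if and only if it is frozen.*

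*Proof.* Fix $l\ge2$. For $k\ge l$, let $S_k$ be the event that at least two edges of $\mathbf s_l$ are still edges of $\mathbf s_k$. By Example 1.9, $\pi_k(S_k)=O(1/k)$. Part 3 of Theorem 1.8 shows that almost surely, for all $t\le1$,
$$\xi_t(\mathbf s_l\text{ has two frozen edges})\le\liminf_{k\in\mathbb D}\xi_t(S_k)=0.\tag{5.1}$$

Next, let $S'_k$ be the event that some path of eight edges in $\mathbf s_l$ has at most $k^{1/4}$ edges in $\mathbf s_k$. By Example 1.10, $\pi_k(S'_k)=O(k^{-7/4})$. We apply part 2 of Theorem 1.8, and then the Borel–Cantelli lemma under each $\xi_t$. Almost surely, for all $t\le1$, only finitely many $S'_k$ with $k\in\mathbb D$ occur $\xi_t$-a.s.

On the other hand, by (4.2) and (4.3), a path of length zero has at most $Ck^{2\varepsilon}$ edges in $\mathbf s_k$ for all large $k\in\mathbb D$. Since $2\varepsilon<1/4$, we conclude that
$$\xi_t(\mathbf s_l\text{ has a path of eight edges and length zero})=0.\tag{5.2}$$

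Work on the event where (5.1) and (5.2) hold for all $l$ and all $t\le1$. By (5.2), an edge of length zero is never divided into more than seven pieces. It is therefore divided only finitely often, and its final pieces are frozen edges of all sufficiently large trees $\mathbf s_k$. By (5.1), there is at most one such edge, and it is never divided. Conversely, a frozen edge has length zero by the definition of $d_\infty$. ∎

*Proof of Theorem 1.4.* Fix $t\le1$, on the event where the preceding results hold. By Proposition 4.4, the subtree of $\mathcal T_t$ spanned by $V_0,\dots,V_l$ has the law of $\mathbf s_l$ with edge lengths $d_\infty$ under $\xi_t$. By Lemma 5.1, it arises from a binary tree by contracting at most one edge. Its defect is therefore a.s. at most $1$, for all $l$.

Suppose that $\Delta(\mathcal T_t)\ge2$. Then there are finitely many components above one or two points such that any subtree containing the root and meeting all of them has defect at least $2$. These components are open, so they have positive mass by Theorem 1.6. The sample a.s. meets all of them eventually, which is a contradiction. ∎

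The tree $\mathbf s_3$ has exactly one inner edge. Let $F_k$ be the event that it is still an edge of $\mathbf s_k$, and let $F:=\bigcap_kF_k$ be the event that it is frozen.

**Corollary 5.2.** *Almost surely,*
$$Z=\{t:\xi_t(F)>0\}=\{t:\mathcal T_t\text{ is not resolved}\}.$$

*Proof.* By Proposition 4.4 and Lemma 5.1, $\xi_t(F)$ is the probability that $h_{12}=h_{13}=h_{23}$ in $\mathcal T_t$. This gives the second equality.

If $t\in Z$, this probability is positive, because the three subtrees above the ternary point have positive mass. Conversely, $V_1,V_2,V_3$ are a.s. distinct leaves by Theorem 1.6, so equality of the three heights produces a point $v$ with $c(v)\ge3$. By Theorem 1.4, this point is a ternary branch point. ∎

### 5.2 Proof of Theorem 1.5

A *frame* in $\mathbf t\in\mathbb T_n$ is a pair of branch points $u,v$ with $u$ a strict ancestor of $v$. Let $m_1,m_2$ be the sizes of the two subtrees above $v$, and let $m_3$ be the size of the subtree above $u$ that does not contain $v$. Let $m_0$ be the total size of the blocks strictly between $u$ and $v$, and put $y_i:=m_i/n$.

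Suppose that $V_1,V_2,V_3$ fall in the three subtrees, that no sampled point falls in the blocks between $u$ and $v$, and that the points are distinct. Then $F_k$ occurs. Hence
$$\Sigma_k([\mathbf t])(F_k)\ge y_1y_2y_3(1-y_0)^k-k^2/n.\tag{5.3}$$

**Lemma 5.3.** *For $\eta\in(0,1)$ there is $\delta\in(0,1/3)$ such that, for all large $n$, with $\pi_n$-probability at least $1-\eta$ there is a frame with $y_1,y_2,y_3\ge\delta$ and $y_0\le\eta^3\delta$.*

*Proof.* Run Rémy's algorithm from $\mathbf s_l$. The part grown on each edge $e$ starts with one edge and gains two with each new leaf. By Pólya's urn theorem, its proportion of the leaves converges a.s. to $\Gamma_e/\sum_{e'}\Gamma_{e'}$, where the $\Gamma_e$ are independent Gamma$(1/2)$ variables.

Each of the $l-2$ inner edges forms a quadruple with its sibling edge and its two child edges. Each edge belongs to at most three quadruples, so we can choose at least $(l-2)/9$ disjoint ones. With probability tending to $1$ as $l\to\infty$, we have $l/2<\sum\Gamma_e<2l$, and some quadruple has $\Gamma_e<\eta^3/4$ on its defining edge and $\Gamma_e>1$ on the other three. The endpoints of the defining edge then give the required frame for large $n$, with $\delta=1/(2l)$. ∎

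*Proof of Theorem 1.5. Upper bound.* For $a>0$, let $Z_a:=\{t\le1:\xi_t(F)\ge a\}$. This set is closed, since $\xi_t(F)=\inf_k\xi_t(F_k)$. By Example 1.9 and part 1 of Theorem 1.8, it meets a given interval of length $1/k$, $k\in\mathbb D$, with probability at most $Ca^{-2}k^{-1/2}$. The expected number of such intervals needed to cover it is thus $O(k^{1/2})$. By Fatou's lemma, $Z_a$ a.s. has finite $1/2$-dimensional Hausdorff measure. Corollary 5.2 gives $\dim Z\le1/2$.

*Lower bound.* By stationarity, it suffices to show that $\dim(Z\cap[0,\theta])\ge1/2$ a.s. for each $\theta\in(0,1)$. Let $\eta\in(0,\theta)$, and take $\delta$ from Lemma 5.3. Below, $C$ does not depend on $\eta$ or $\delta$.

Choose a frame of $X^n_0$ as in the lemma, and let $Y^n=(Y^n_0,\dots,Y^n_3)$ be its proportions as the chain runs. We stop $Y^n$ at the first time $\tau_n$ at which $\min(Y^n_1,Y^n_2,Y^n_3)\le\delta/2$, or at $\tau_n=1$ if this comes first. If there is no such frame, we set $\tau_n=0$ and $Y^n=0$. For large $n$, the two branch points survive until $\tau_n$. Counting edges gives the following rates.

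| | increase by one | decrease by one |
|---|---|---|
| $m_0$ | $(n-m_0)(2m_0+1)$ | $m_0(2n-2m_0-2)$ |
| $m_i$, $i=1,2,3$ | $(n-m_i)(2m_i-1)$ | $m_i(2n-2m_i)$ |

For $i\ge1$, the process $Y^n_i$ has drift bounded by $1$ and variance rate at most $4Y^n_i$. Its generator applied to $\psi(y):=((1-y/\delta)^+)^2$ is therefore at most $10/\delta$ for large $n$. When the frame exists, $\psi(Y^n_i)$ starts at $0$, and $\psi\ge1/4$ on $[0,\delta/2]$. Dynkin's formula gives $\mathbb P(\tau_n\le\eta\delta)\le C\eta$.

The processes $Y^n$ have bounded drifts, bounded variance rates and jumps of order $1/n$. They are thus tight, with continuous limits. Along a subsequence,
$$\big(Y^n,\tau_n,([X^n_q])_{q\in\mathbb Q_+}\big)\longrightarrow\big(Y,\tau,(\mathcal T_q)_{q\in\mathbb Q_+}\big)\quad\text{in law}.$$
The last component extends to a copy of the Aldous diffusion, and $\mathbb P(\tau<\eta\delta)\le C\eta$. By (5.3) and Lemma 2.1,
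$$\xi_t(F_k)\ge(\delta/2)^3(1-Y_0(t))^k$$
for all $k\ge3$ and all rational $t<\tau$. By continuity this holds for all $t<\tau$. Corollary 5.2 now gives
$$\{t<\tau:Y_0(t)=0\}\subseteq Z.\tag{5.4}$$

The process $Y^n_0$ has drift $1+y$ and variance rate $4y(1-y)+O(1/n)$. We pass to the limit in the corresponding bounded martingales. In the filtration generated by $(Y(t),\tau\wedge t)$, enlarged to carry a Brownian motion $B$, we obtain
$$dY_0=(1+Y_0)\,dt+2\sqrt{Y_0(1-Y_0)}\,dB\qquad\text{up to time }\tau.$$
Here $Y_0(0)\le\eta^3\delta$ and $Y_0\le1-3\delta/2$.

Let $\sigma$ be the first zero of $Y_0$. By Itô's formula, $M_t:=e^{-t}\sqrt{Y_0(t)}$, stopped at $\sigma\wedge\tau$, is a non-negative martingale with bracket $\int e^{-2t}(1-Y_0)\,dt$. If $\sigma\wedge\tau\ge\eta\delta$, then either $M$ reaches $1/(2e)$, or its bracket reaches $\eta\delta/10$ before $M$ hits zero. Optional stopping and the Dubins–Schwarz theorem give
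$$\mathbb P(\sigma\wedge\tau\ge\eta\delta)\le C\sqrt{\eta^3\delta}\,\big(1+(\eta\delta)^{-1/2}\big)\le C\eta.$$
Consequently $\mathbb P(\sigma<\tau\wedge\theta)\ge1-C\eta$.

Finally, the time change $s=\int(1-Y_0)\,dt$ is bi-Lipschitz. Up to a bounded stopping time, it turns the equation into
$$d\widetilde Y=ds+2\sqrt{\widetilde Y}\Big(d\widetilde B+\frac{\sqrt{\widetilde Y}}{1-\widetilde Y}\,ds\Big).$$
The last fraction is bounded. By Girsanov's theorem, under an equivalent measure $\widetilde Y$ is a stopped squared Bessel process of dimension one, that is, the square of a Brownian motion. The Brownian zero set has dimension $1/2$ in every right neighbourhood of its first point [19, Chapter 4]. By (5.4), $\dim(Z\cap[0,\theta])\ge1/2$ with probability at least $1-C\eta$. Let $\eta\downarrow0$. ∎

### 5.3 Strong Markov property and proof of Theorem 1.7

*Part 1.* The trees whose measure has full support form a Borel subset of $\mathbb M$, because each set $\{\inf_v\mu(B(v,r))\ge a\}$ is closed. On this subset, the map that sends a tree to the law of its distance array is continuous and injective. By the Lusin–Souslin theorem, it has a Borel image and a Borel inverse.

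Let $\Psi(x)$ be the tree with full support whose distance array has the law of $(d_\infty(i,j))$ under $x$. If $d_\infty$ does not exist $x$-a.s., or if there is no such tree, let $\Psi(x)$ be a single point. Then $\Psi$ is Borel. Proposition 4.4 and Theorem 1.6 give $\mathcal T_t=\Psi(\xi_t)$ for all $t$.

*Part 2.* Fix $t$. By Proposition 4.4, we can couple a sample $V=(V_i)$ from $\mathcal T_t$ with a sequence $\mathbf s$ of law $\xi_t$ so that $d(V_i,V_j)=d_\infty(i,j)$ for all $i,j$. We take them conditionally independent given this array, which makes the pair $(V,\mathbf s)$ exchangeable. The shape of $V_1,\dots,V_k$ is then $\mathbf s_k$ with its inner edges of length zero contracted.

If $t\notin Z$, then $\mathcal T_t$ is resolved by Corollary 5.2. Nothing is contracted, and $\xi_t=\Sigma(\mathcal T_t)$.

Suppose that $t\in Z$. By Theorem 1.4, the ternary point is unique. Once the sample has met the three subtrees above it, $\mathbf s_k$ selects a resolution $\kappa\in\{1,2,3\}$. This does not depend on $k$, and $\mathbf s$ is the sequence of shapes of $V$ in that resolution.

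The variable $\kappa$ is invariant under finite permutations of the labels. By the Hewitt–Savage law, $\mathbb P(\kappa=a\mid V)$ is a constant $p_a$. Thus $\xi_t=\sum_ap_ax_a$, where $x_a$ is the shape law of resolution $a$. Restrictions to disjoint sets of leaves are independent under $\xi_t$ and under each $x_a$. For every $f$ on $\mathbb T_k$, this gives
$$\sum_ap_a\,x_a(f)^2=\Big(\sum_ap_a\,x_a(f)\Big)^2.$$
Hence $x_a=\xi_t$ whenever $p_a>0$.

*Part 3.* For resolved $T$ with $\Sigma(T)\in\mathbb S$, let $Q_T$ be the law of $(\Psi(\xi_t),t\ge0)$ when the Feller process starts from $\Sigma(T)$. For other $T$, let it be any fixed law. By Proposition 2.3 and part 1, the conditional law of $(\mathcal T_{\tau+t})$ given $\mathcal F_\tau$ is that of the image under $\Psi$ of the Feller process started from $\xi_\tau$. On $\{\tau\notin Z\}$, part 2 gives $\xi_\tau=\Sigma(\mathcal T_\tau)$, so this law is $Q_{\mathcal T_\tau}$. ∎

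## 6 Appendix

We prove the maximal inequality by the forward–backward decomposition of [17].

**Lemma 6.1.** *Inequality (3.1) holds for all $\Phi\in\mathcal A$ and $\theta>0$.*

*Proof.* The process
$$M_t:=\Phi(\xi_t)-\Phi(\xi_0)-\int_0^tG\Phi(\xi_s)\,ds$$
is a continuous martingale with stationary increments, so $\mathbb EM_t^2$ is linear in $t$. Its slope is
$$\lim_{t\downarrow0}t^{-1}\,\mathbb E\big(\Phi(\xi_t)-\Phi(\xi_0)\big)^2=2\mathcal E(\Phi).$$
Define $\widehat M$ in the same way from $(\xi_{\theta-t},t\le\theta)$. By reversibility it has the same law as $M$ on $[0,\theta]$. The integrals cancel in the identity
$$2\big(\Phi(\xi_t)-\Phi(\xi_0)\big)=M_t-\widehat M_\theta+\widehat M_{\theta-t}.$$
By Doob's inequality, the supremum over $t\le\theta$ of the absolute value of the right-hand side has $L^2$ norm at most $5\sqrt{2\theta\,\mathcal E(\Phi)}$. Since $5/\sqrt2<4$, the claim follows. ∎
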